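\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The non-stationary law of large numbers]{A necessary and sufficient condition in the non-stationary law of large numbers for random matrix products}
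\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a product of independent, not necessarily identically distributed invertible matrices obeys the weak law of large numbers. Assuming only bounded first logarithmic moments, the log-norm of a product of $n$ matrices is within $o(n)$ of a non-random number if and only if, with high probability, none of the $n$ factors increases it by an amount of order $n$ when that factor alone is resampled. No irreducibility, contraction or compactness is assumed. We also show that every failure of the law can be repaired by changing a bounded number of factors, and we characterize algebraically the distributions for which the law holds against every deterministic background. The proofs rest on a deterministic theorem on matrix products, which is derived from Noetherianity up to symmetry.
\end{abstract}

\maketitle

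\section{Introduction}

For sums of independent real random variables, the weak law of large numbers is completely understood; see~\cite{P}. In particular, let $x_1,x_2,\dots$ be independent with bounded first moments, and let $x_i'$ be independent copies of them. The averages of the $x_i$ are asymptotically non-random if and only if
\begin{equation}\label{eq:classical}
\frac1n\max_{i\le n}\,(x_i'-x_i)_+\to0\qquad\text{in probability.}
\end{equation}

For products of i.i.d. matrices the law of large numbers is due to Furstenberg and Kesten~\cite{FK}, and it needs nothing beyond a logarithmic moment. Furstenberg~\cite{F} gave conditions for the limit to be positive. The proofs use stationarity in an essential way. A law of large numbers for independent matrices with different distributions was obtained by Gorodetski and Kleptsyn.

\begin{theorem*}[Gorodetski--Kleptsyn~\cite{GK1}]
Let $\mathbf K$ be a compact set of probability measures on $\SL(d,\R)$ with $\sup_{\mu\in\mathbf K}\int\|A\|^\gamma\,d\mu<\infty$ for some $\gamma>0$. Assume that under each $\mu\in\mathbf K$ no probability measure on $\R\mathbb P^{d-1}$, and no finite union of proper subspaces of $\R^d$, has a deterministic image. Let $A_i$ be independent with laws in $\mathbf K$, and put $T_n=A_n\cdots A_1$, $L_n=\E\log\|T_n\|$. Then $L_n$ grows linearly, and $\frac1n(\log\|T_n\|-L_n)\to0$ almost surely.
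\end{theorem*}

This theorem led to localization for the non-stationary Anderson model~\cite{GK2} and to a central limit theorem for $\SL(2,\R)$~\cite{GKM}. Further limit theorems were proved by Hafouta~\cite{H1,H2}. Growth of norms and gaps between singular values were studied by Goldsheid~\cite{G} and by Bednarski, DeWitt and Quas~\cite{BDQ}. All these results give sufficient conditions, which ask for some form of non-degeneracy or contraction. Some condition is needed: the appendix of~\cite{GK1} contains uniformly bounded matrices in $\SL(4,\R)$ for which the law fails, because a single factor decides the growth rate. In the i.i.d. case limit theorems without irreducibility are available (see~\cite{BM} for recent ones). In the non-stationary case we are not aware of any earlier necessary and sufficient condition.

We show that the classical condition~\eqref{eq:classical}, read appropriately, is the exact condition in every dimension.

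\subsection{The law of large numbers}

For $A\in\GL(d,\R)$ put
\[
\ell(A)=1+\log\max(\|A\|,\|A^{-1}\|).
\]
Thus $\ell\ge1$ and $\ell(AB)\le\ell(A)+\ell(B)$. Let $A_1,\dots,A_n$ be independent random matrices in $\GL(d,\R)$, and let $(A_i')$ be an independent copy of this sequence. Let
\[
X=X_n=\log\|T_n\|,\qquad T_n=A_n\cdots A_1,\qquad L_n=\E X_n.
\]
Denote by $X^{(i)}$ the value of $X$ after $A_i$ is replaced by $A_i'$, and set
\[
\Gamma=\Gamma_n=\max_{i\le n}\,(X^{(i)}-X)_+,\qquad
\Lambda=\Lambda_n=\sum_{i\le n}\bigl(\ell(A_i)+\ell(A_i')\bigr).
\]
We call $\Gamma$ the \emph{gain}. Throughout, $C$ denotes constants that depend only on $d$.

\begin{theorem}[Criterion for the Law of Large Numbers]\label{t:LLN}
Let $b_n>0$ be such that $b_n^{-1}\sum_{i\le n}\ell(A_i)$ is bounded in probability; the laws of the $A_i$ may depend on $n$. The following are equivalent:
\begin{enumerate}
\item[(i)] there are constants $a_n$ with $(\log\|T_n\|-a_n)/b_n\to0$ in probability;
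\item[(ii)] $\Gamma_n/b_n\to0$ in probability.
\end{enumerate}
If the $\ell(A_i)$ are uniformly integrable, one can take $b_n=n$ and $a_n=L_n$.
\end{theorem}

For $d=1$ condition (ii) is~\eqref{eq:classical}. For general functions of independent variables (ii) does not imply (i). It also matters that only increases are counted: under (i) there may well be, with high probability, a factor whose resampling \emph{decreases} $X$ by an amount of order $n$. See Appendix~\ref{a:ex}.

The criterion has a quantitative form.

\begin{theorem}[Fluctuations]\label{t:var}
For every $q\ge2$ with $\|\Lambda\|_q<\infty$,
\[
\|X-\E X\|_q^2\le Cq\,\|\Lambda\|_q\|\Gamma\|_q,
\qquad
\|\Gamma\|_2^3\le C\,\|\Lambda\|_2\Var X.
\]
\end{theorem}

The Efron--Stein inequality~\cite{ES} bounds $\Var X$ through a \emph{sum} of $n$ squared increments. For bounded matrices it gives $\Var X\lesssim n\|\Gamma\|_2^2$, which says nothing once $\|\Gamma\|_2\ge\sqrt n$. Theorem~\ref{t:var} gives $\Var X\lesssim n\|\Gamma\|_2$, which is informative up to $\|\Gamma\|_2=o(n)$.

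\begin{coro}[Strong law]\label{c:strong}
Let $(A_i)_{i\in\N}$ be independent with $\ell(A_i)\le b$, and let $q_n=\max(2,\log\log n)$. If $\|\Gamma_n\|_{q_n}=o(n/q_n)$, then $\frac1n(\log\|T_n\|-L_n)\to0$ almost surely.
\end{coro}

\begin{remark}
These three statements also hold for $X=\log|T_nv|$, where $v$ is a fixed unit vector, with the same proofs. Applied to the exterior powers of the $A_i$, Theorem~\ref{t:LLN} gives a criterion for the vector of logarithms of all singular values.
\end{remark}

\subsection{Deterministic backgrounds, and how the law fails}

A motivation in~\cite{GK1} was randomness placed in an arbitrary deterministic background. We can describe exactly which distributions tolerate every background.

\begin{defi}
Let $\mu$ be a compactly supported probability measure on $\GL(d,\R)$. Let $\mC(\mu)$ be the closure, in the uniform norm on $\supp\mu$, of the set of matrix coefficients $A\mapsto\langle\xi,Ax\rangle$, $\xi,x\in\R^d$. We say that $\mu$ satisfies the \emph{zero--one condition} if $\mu\{f=0\}\in\{0,1\}$ for every $f\in\mC(\mu)$.
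\end{defi}

\begin{theorem}[Arbitrary backgrounds]\label{t:back}
For compactly supported probability measures $\mu_1,\dots,\mu_r$ on $\GL(d,\R)$ the following are equivalent:
\begin{enumerate}
\item[(i)] each $\mu_j$ satisfies the zero--one condition;
\item[(ii)] $\frac1n(\log\|T_n\|-L_n)\to0$ in probability for every independent sequence $(A_i)$ with $\ell(A_i)$ uniformly bounded, in which each $A_i$ either has one of the laws $\mu_j$ or is deterministic.
\end{enumerate}
\end{theorem}

Every $f\in\mC(\mu)$ is the restriction of a linear function of the matrix. So the condition holds for any non-atomic law on a connected analytic curve, and for any absolutely continuous law on a connected analytic submanifold. These may consist of reducible matrices. The condition fails for every law with an atom, unless that law is carried by the multiples of one matrix. The sufficiency comes from the following estimate.

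\begin{prop}\label{p:anti}
Let $\mu_i$ be the law of $A_i$, and suppose that $\ell\le b$ on $\supp\mu_i$. Let $\beta,\eps\ge0$ be such that for all $i$ and all $\xi,x\in\R^d$
\begin{equation}\label{eq:anti}
\Prob\Bigl(|\langle\xi,A_ix\rangle|<e^{-\beta}\max_{B\in\supp\mu_i}|\langle\xi,Bx\rangle|\Bigr)\le\eps.
\end{equation}
Then $\Var X\le C\,nb\,(b+\beta+nb\sqrt\eps)$.
\end{prop}

No relation between $\beta$ and $\eps$ is required. The proposition can also be applied to products of $k$ consecutive factors, and in this form it covers laws with atoms. For instance, for uniformly bounded matrices the subspace avoidance estimate of~\cite{GK1} yields~\eqref{eq:anti} for such blocks, with any given $\eps>0$.

The next result assumes only boundedness. It shows that the counterexample of~\cite{GK1} is typical of all failures of the law.

\begin{theorem}[Boundedly many factors]\label{t:repair}
For every $d$ and $\eps>0$ there is $R$ with the following property. Let $A_1,\dots,A_n$ be independent, with laws $\mu_i$ and $\ell\le b$ on $\supp\mu_i$. Then there is a non-random number $a$ such that, with probability at least $1-\eps$, one can replace at most $R$ of the $A_i$ by other elements of the corresponding sets $\supp\mu_i$ and obtain a product $\widetilde T$ with
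\[
\bigl|\log\|\widetilde T\|-a\bigr|\le\eps nb.
\]
\end{theorem}

\begin{remark}
Our results do not contain the linear growth of $L_n$ or the exponential large deviation bounds of~\cite{GK1}; both can fail in the present generality. For the almost sure law we give only a sufficient condition. We do not compute the dependence of the constants on $d$.
\end{remark}

\subsection{Freezing the factors}

All the theorems above come from one deterministic statement. Let $\Omega_1,\dots,\Omega_n$ be compact metric spaces, and let $A_i:\Omega_i\to\GL(d,\R)$ be continuous maps with $\ell\circ A_i\le\ell_i$. For $\omega\in\Omega=\prod_i\Omega_i$ put $T(\omega)=A_n(\omega_n)\cdots A_1(\omega_1)$. Fix a seminorm $N$ on $\Mat_d(\R)$. For $J\subset[n]=\{1,\dots,n\}$ put
\[
M_J(\omega)=\max\{N(T(\omega')):\ \omega'=\omega\text{ outside }J\},
\qquad \ell(J)=\sum_{i\in J}\ell_i.
\]

\begin{theorem}[Freezing]\label{t:freeze}
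There are $m=m(d)$ and $K=K(d)$ such that for every interval $I\subset[n]$ there is a Borel map $\omega\mapsto J(\omega)\subset I$ with the following properties:
\begin{enumerate}
\item[(a)] $|J(\omega)|<m$;
\item[(b)] $J(\omega')=J(\omega)$ whenever $\omega'=\omega$ outside $J(\omega)$;
\item[(c)] $M_{J(\omega)}(\omega)\ge e^{-K\ell(I)}M_I(\omega)$.
\end{enumerate}
\end{theorem}

The seminorm contains the factors before and after $I$, so it can be extremely degenerate, and $M_I/M_\varnothing$ can be far larger than $e^{K\ell(I)}$. The theorem says that all this excess is carried by boundedly many factors. By (b), these factors can be located without looking at their values.

An exact algebraic relative of (a) and (c), over a field, is known in polynomial identity testing: the coefficient space of a product of matrix polynomials with invertible constant terms is spanned by monomials in few variables~\cite{AGKS}. Here we need the size estimate (c), with an exponent linear in $\ell(I)$, together with (b).

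\subsection{Sketch of the proof and structure of the paper}

In Section~\ref{s:fluct} we prove Theorems~\ref{t:LLN} and~\ref{t:var} and Corollary~\ref{c:strong}. Symmetrization reduces them to the case where each factor takes two values. We cut the product into intervals of weight $L$. By Theorem~\ref{t:freeze}, resampling a whole interval changes $X$ by $O(L)$ plus the effect of boundedly many single factors. There are about $\Lambda/L$ intervals, so the variance is at most of order $(\Lambda/L)(L^2+\E\Gamma^2)$, and it remains to choose $L$.

Section~\ref{s:bounded} treats Proposition~\ref{p:anti} and Theorems~\ref{t:back} and~\ref{t:repair}.

Theorem~\ref{t:freeze} is proved in Section~\ref{s:freeze}. The Noetherian theorem of Cohen gives an identity of Cayley--Hamilton type, which expresses a product of $m$ matrices through its proper ordered subproducts. It follows that among any $m$ consecutive intervals there is one that can be frozen, whatever its values are, at a controlled cost. We iterate this so that the costs form a geometric series.

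Appendix~\ref{a:ex} contains examples concerning the form of the criterion.

\section{Fluctuations of the norm}\label{s:fluct}

In this section and the next we assume Theorem~\ref{t:freeze}. We take $N(T)=\|T\|$, or $N(T)=|Tv|$ for a unit vector $v$, and write
\[
X=\log N(T),\qquad D_I=\log M_I-X\ge0.
\]
Note that $|X|\le\ell([n])$.

\begin{lemma}\label{l:mart}
Let $\Omega$ carry a product probability measure, and let $I_1,\dots,I_k$ be a partition of $[n]$ into intervals. Then for $q\ge2$
\[
\|X-\E X\|_q^2\le4q\sum_{j=1}^k\|D_{I_j}\|_q^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_j$ be generated by the coordinates in $I_1\cup\dots\cup I_j$, and let $\tilde\omega$ be obtained from $\omega$ by resampling the coordinates in $I_j$. Since $M_{I_j}(\tilde\omega)=M_{I_j}(\omega)$, the $j$-th martingale difference is
\[
\Delta_j=\E[X(\omega)-X(\tilde\omega)\mid\mathcal F_j]
=\E[D_{I_j}(\tilde\omega)-D_{I_j}(\omega)\mid\mathcal F_j].
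\]
Hence $\|\Delta_j\|_q\le2\|D_{I_j}\|_q$. Now apply the inequality $\|\sum\Delta_j\|_q^2\le(q-1)\sum\|\Delta_j\|_q^2$, valid for all martingale differences~\cite[Theorem~2.1]{R}.
\end{proof}

\subsection{Two-valued factors}

Fix matrices $B_i^0,B_i^1\in\GL(d,\R)$. Let $\Omega=\{0,1\}^n$ with the uniform measure, and put
\[
A_i(\omega_i)=B_i^{\omega_i},\qquad \ell_i=\ell(B_i^0)+\ell(B_i^1),\qquad\Lambda=\ell([n]).
\]
Let $\Gamma(\omega)=\max_i(X(\omega^i)-X(\omega))_+$, where $\omega^i$ is $\omega$ with the $i$-th coordinate flipped.

\begin{lemma}\label{l:window}
For every interval $I$ there is a function $R_I\ge0$ such that $D_I\le K\ell(I)+R_I$ and
\[
\|R_I\|_q\le C\|\Gamma\|_q\quad(q\ge2),\qquad\|R_I\|_2^2\le C\Var X.
\]
If $I$ consists of one index, the term $K\ell(I)$ can be omitted.
\end{lemma}

\begin{proof}
Take $J(\omega)$ from Theorem~\ref{t:freeze}; if $|I|=1$, take $J(\omega)=I$ instead. By (b), the sets
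\[
Q(\omega)=\{\omega':\omega'=\omega\text{ outside }J(\omega)\}
\]
form a partition of $\Omega$ into subcubes. By (a) their dimension is at most $m$. Hence, for every function $g$ on $\Omega$,
\begin{equation}\label{eq:cubemax}
\Bigl\|\max_{Q(\cdot)}|g|\Bigr\|_q\le2^{m/q}\|g\|_q.
\end{equation}
Put $R_I(\omega)=\max_{Q(\omega)}X-X(\omega)$. The bound on $D_I$ is (c). A point of $Q(\omega)$ where $X$ is maximal can be reached from $\omega$ by at most $m$ flips inside $Q(\omega)$. So $R_I\le m\max_{Q(\cdot)}\Gamma$. Clearly also $R_I\le2\max_{Q(\cdot)}|X-\E X|$. Both estimates now follow from~\eqref{eq:cubemax}.
\end{proof}

\begin{prop}\label{p:cube}
For two-valued factors and $q\ge2$,
\[
\|X-\E X\|_q^2\le Cq\,\Lambda\|\Gamma\|_q,\qquad\|\Gamma\|_2^3\le C\Lambda\Var X.
\]
\end{prop}

\begin{proof}
We may assume that $X$ is not constant, so that $\Gamma\not\equiv0$. Let $0<L\le2\Lambda$. Partition $[n]$ from left to right, taking each time the longest interval of weight at most $L$, or a single index if that index already has weight greater than $L$. Two consecutive intervals have total weight greater than $L$. So the number $k$ of intervals is at most $2\Lambda/L+1\le4\Lambda/L$. By Lemma~\ref{l:window}, each of them satisfies $D_{I_j}\le KL+R_{I_j}$.

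Lemma~\ref{l:mart} now gives
\[
\|X-\E X\|_q^2\le Cq\,\frac\Lambda L\,\bigl(L+\|\Gamma\|_q\bigr)^2.
\]
Since $\Gamma\le2\Lambda$, we may take $L=\|\Gamma\|_q$. This proves the first inequality.

Next, $\Gamma\le\max_jD_{I_j}\le KL+\max_jR_{I_j}$, and therefore
\[
\E\Gamma^2\le2K^2L^2+2\sum_j\E R_{I_j}^2\le C\Bigl(L^2+\frac\Lambda L\Var X\Bigr).
\]
Take $L=(\Lambda\Var X)^{1/3}$, which is at most $\Lambda$.
\end{proof}

\subsection{General factors}

Let $(B_i^0)$ and $(B_i^1)$ be independent copies of $(A_i)$, and let $\omega$ be uniform in $\{0,1\}^n$ and independent of them. We may realize
\[
A_i=B_i^{\omega_i},\qquad A_i'=B_i^{1-\omega_i}.
\]
Let $\mB$ be the $\sigma$-algebra generated by all the $B_i^0,B_i^1$. Given $\mB$, we are in the two-valued setting, with the same $X$, $\Gamma$ and $\Lambda$.

Let $X'=\log N(A_n'\cdots A_1')$. It is an independent copy of $X$. It is also the value of $X$ at the vertex opposite to $\omega$, so $X$ and $X'$ have the same conditional law given $\mB$. Put
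\[
\gamma_q=\E[\Gamma^q\mid\mB]^{1/q},\qquad V=\Var(X\mid\mB).
\]
Proposition~\ref{p:cube} gives, almost surely,
\begin{equation}\label{eq:cond}
\E[|X-X'|^q\mid\mB]\le(Cq\,\Lambda\gamma_q)^{q/2},\qquad
\gamma_2^2\le C(\Lambda V)^{2/3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:var}]
By the Jensen and Cauchy--Schwarz inequalities,
\[
\E|X-\E X|^q\le\E|X-X'|^q\le(Cq)^{q/2}(\E\Lambda^q)^{1/2}(\E\Gamma^q)^{1/2}.
\]
This is the first claim. By H\"older's inequality,
\[
\E\Gamma^2=\E\gamma_2^2\le C(\E\Lambda^2)^{1/3}(\E V)^{2/3}.
\]
As $\E V\le\Var X$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LLN}]
For $M>0$ let $\chi_n$ be the indicator of the event $\{\Lambda_n\le Mb_n\}\in\mB$. By assumption, the probability of this event tends to one as $M\to\infty$, uniformly in $n$. On this event $|X_n|\le Mb_n$ and $\Gamma_n\le2Mb_n$.

Assume (ii). By bounded convergence, $\E[\chi_n\Gamma_n^2]=o(b_n^2)$. By~\eqref{eq:cond},
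\[
\E[\chi_n(X_n-X_n')^2]\le CMb_n\,\E[\chi_n\Gamma_n^2]^{1/2}=o(b_n^2).
\]
Since $M$ is arbitrary, $(X_n-X_n')/b_n\to0$ in probability. If $a_n$ is a median of $X_n$, then $\Prob(|X_n-a_n|>t)\le2\,\Prob(|X_n-X_n'|>t)$ for all $t$. This gives (i).

Assume (i). As $X_n/b_n$ is bounded in probability, $a_n/b_n$ is bounded. By bounded convergence,
\[
\E[\chi_nV]\le\E[\chi_n(X_n-a_n)^2]=o(b_n^2).
\]
By~\eqref{eq:cond} and Jensen's inequality,
\[
\E[\chi_n\Gamma_n^2]\le C(Mb_n)^{2/3}\,\E[\chi_nV]^{2/3}=o(b_n^2).
\]
This gives (ii).

Finally, if the $\ell(A_i)$ are uniformly integrable, then so are the $X_n/n$. With $b_n=n$ the convergence in (i) then holds in $L^1$, and $L_n-a_n=o(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:strong}]
Theorem~\ref{t:var} gives $\|X_n-L_n\|_{q_n}=o(n)$. By Markov's inequality, for each $\eps>0$ and all large $n$,
\[
\Prob(|X_n-L_n|>\eps n)\le e^{-2q_n}=(\log n)^{-2}.
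\]
The Borel--Cantelli lemma gives almost sure convergence along $n_k=\lfloor(1+\delta)^k\rfloor$, for every $\delta>0$. Both $X_n$ and $L_n$ change by at most $b$ when $n$ increases by one. Letting $\delta\to0$ along a sequence completes the proof.
\end{proof}

\section{Bounded factors}\label{s:bounded}

In this section $\Omega_i=\supp\mu_i$, the maps $A_i$ are the inclusions, and $\ell_i=b$. We write $\Lambda=nb$, so that $|X|\le\Lambda$.

\subsection{Deterministic backgrounds}

\begin{proof}[Proof of Proposition~\ref{p:anti}]
Let $I$ be an interval, and let $J(\omega)$ be given by Theorem~\ref{t:freeze}. Fix a set $J=\{j_1<\dots<j_s\}$ with $s<m$. Put $J_t=\{j_t,\dots,j_s\}$ and $J_{s+1}=\varnothing$. Then
\[
\log M_J-X=\sum_{t=1}^s\log\frac{M_{J_t}}{M_{J_{t+1}}}.
\]

Fix $t$, and fix all coordinates except the one with index $j_t$. This determines $M_{J_t}$; let $\omega^*$ be a configuration at which this maximum is attained. Write $T(\omega^*)=T_+B^*T_-$, where $B^*$ is the factor with index $j_t$. Choose unit vectors $\zeta,w$ with $N(T(\omega^*))=|\langle\zeta,T(\omega^*)w\rangle|$, where $w=v$ if $N(T)=|Tv|$. Put $\xi=T_+^{\top}\zeta$ and $x=T_-w$. Then
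\[
M_{J_t}=\max_{B\in\Omega_{j_t}}|\langle\xi,Bx\rangle|,\qquad
M_{J_{t+1}}\ge|\langle\xi,A_{j_t}x\rangle|.
\]
By~\eqref{eq:anti}, the $t$-th summand exceeds $\beta$ with conditional probability at most $\eps$.

By (b), the event $\{J(\omega)=J\}$ depends only on the coordinates outside $J$. Summing over $t$ and $J$, and using (c), we get
\[
\Prob\bigl(D_I>K\ell(I)+m\beta\bigr)\le m\eps.
\]
Since $D_I\le2\Lambda$, it follows that $\|D_I\|_2\le C(\ell(I)+\beta+\Lambda\sqrt\eps)$.

Let $L=b+\beta+\Lambda\sqrt\eps$. If $L>\Lambda$, the claim follows from $\Var X\le\Lambda^2$. Otherwise cut $[n]$ into at most $3\Lambda/L$ intervals of weight at most $L$. Lemma~\ref{l:mart} gives $\Var X\le C\Lambda L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:back}]
For a compactly supported $\mu$, let $\mathcal V$ be the space of restrictions to $\supp\mu$ of linear functions of the matrix. It is finite-dimensional, and $\mC(\mu)$ is a closed cone in it.

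Assume that $\mu$ satisfies the zero--one condition. We claim that
\[
\sup\bigl\{\mu\{|f|<\delta\}:\ f\in\mC(\mu),\ \max|f|=1\bigr\}\to0\qquad\text{as }\delta\to0.
\]
Otherwise compactness would give $f\in\mC(\mu)$ with $\max|f|=1$ and $\mu\{f=0\}>0$. Then $\mu\{f=0\}=1$, and $f$ vanishes on $\supp\mu$, which is a contradiction. Thus under (i), for every $\eps>0$ there is $\beta$ such that~\eqref{eq:anti} holds for $\mu_1,\dots,\mu_r$. It holds trivially for deterministic factors. Proposition~\ref{p:anti} gives $\Var X_n=o(n^2)$, and (ii) follows.

Conversely, let $\mu$ be one of the $\mu_j$, and let $f\in\mC(\mu)$ satisfy $0<\mu\{f=0\}<1$. Choose $c>0$ with $\mu\{|f|\ge c\}>0$. Give $\mathcal V$ a Euclidean norm that dominates the uniform norm. The function
\[
t\mapsto\inf\bigl\{|\xi|^2+|x|^2:\ \|\langle\xi,\,\cdot\,x\rangle-f\|_{\mathcal V}\le t\bigr\},\qquad t>0,
\]
is finite and semialgebraic. It is therefore less than $t^{-p}$ for some $p>0$ and all small $t$; see~\cite[Section~2.6]{BCR}. So for large $k$ and $t=e^{-k/(p+1)}$ there are unit vectors $\xi,x$ and a number $0<s\le e^k$ such that
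\[
|s\langle\xi,Ax\rangle-f(A)|\le t\qquad\text{for all }A\in\supp\mu.
\]

For a unit vector $y$, let $E_y$ multiply $y$ by $e$ and its orthogonal complement by $e^{-1}$. Then $\ell(E_y)=2$ and $E_y^k=e^k\,yy^{\top}+O(e^{-k})$. Since $se^{-2k}\le t$, we obtain, uniformly on $\supp\mu$,
\[
se^{-2k}\,\|E_\xi^kAE_x^k\|=s|\langle\xi,Ax\rangle|+O(se^{-2k})=|f(A)|+O(t).
\]
Consider the block of $2k+1$ factors with product $E_\xi^kAE_x^k$, where $A$ has law $\mu$. Its log-norm on $\{|f|\ge c\}$ exceeds its log-norm on $\{f=0\}$ by at least $k/(p+1)-O(1)$. Both events have positive probability, independent of $k$.

Concatenate such blocks with $k=k_1,k_2,\dots$, where $k_1+\dots+k_{j-1}=o(k_j)$. At the end of the $j$-th block we have $n\sim2k_j$, and the earlier blocks change $\log\|T_n\|$ by only $o(n)$. Hence (ii) fails.
\end{proof}

\subsection{Boundedly many factors}

We use the standard Lipschitz regularization in the Hamming metric. For $b\le\beta\le\Lambda$ let
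\[
Y_\beta(\omega)=\max_{U\subset[n]}\bigl(\log M_U(\omega)-\beta|U|\bigr).
\]
Then $-\Lambda\le X\le Y_\beta\le\Lambda$, and every maximizing set satisfies $\beta|U|\le2\Lambda$. Changing one factor changes $Y_\beta$ by at most $\beta$, which gives only $\Var Y_\beta\le n\beta^2$. Theorem~\ref{t:freeze} gives much more.

\begin{lemma}\label{l:Y}
$\Var Y_\beta\le C\Lambda\beta$.
\end{lemma}

\begin{proof}
Cut $[n]$ into at most $3\Lambda/\beta$ intervals of weight at most $\beta$. Let $\omega$ and $\tilde\omega$ differ only inside one of them, $I$. Let $U$ be a maximizing set for $\tilde\omega$, and let $\omega'$ attain $M_U(\tilde\omega)$. Define $\omega''$ to be $\omega$ on $I$ and $\omega'$ outside $I$. Theorem~\ref{t:freeze} gives $J\subset I$ with $|J|<m$ and
\[
\log M_J(\omega'')\ge\log M_I(\omega'')-K\beta\ge X(\omega')-K\beta.
\]
Since $\omega''=\omega$ outside $U\setminus I$,
\[
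Y_\beta(\omega)\ge\log M_{(U\setminus I)\cup J}(\omega)-\beta(|U|+m)\ge Y_\beta(\tilde\omega)-(K+m)\beta.
\]
Thus the martingale differences of $Y_\beta$ along the intervals are bounded by $(K+m)\beta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:repair}]
Let $s$ be a large integer and $R=2^ss^2$. If $n\le R$, replace all the factors by fixed matrices from the supports. Otherwise the numbers $\beta_j=2^{-j}\Lambda/s^2$, $0\le j\le s$, lie in $[b,\Lambda]$. The sequence $\E Y_{\beta_j}$ is non-decreasing and lies in $[-\Lambda,\Lambda]$. So for some $\beta=\beta_j$ with $j<s$,
\[
\E(Y_{\beta/2}-Y_\beta)\le2\Lambda/s.
\]
Let $U=U(\omega)$ be the first maximizing set for $Y_\beta$ in some fixed order. Then $|U|\le2\Lambda/\beta\le R$. Moreover,
\[
\log M_U=Y_\beta+\beta|U|,\qquad Y_{\beta/2}\ge Y_\beta+\beta|U|/2.
\]
With $a=\E Y_\beta$, Lemma~\ref{l:Y} gives
\[
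\E|\log M_U-a|\le\sqrt{C\Lambda\beta}+4\Lambda/s\le C\Lambda/s.
\]
Take $s\ge C/\eps^2$ and apply Markov's inequality. The required product $\widetilde T$ is one at which $M_U$ is attained.
\end{proof}

\section{Freezing the factors}\label{s:freeze}

We now prove Theorem~\ref{t:freeze}. The setting is that of its statement; in particular, $N$ is an arbitrary seminorm.

\subsection{An identity for ordered subproducts}

Let $Z_1,Z_2,\dots$ be $d\times d$ matrices whose entries are independent indeterminates, and let $\mathcal R$ be the ring of real polynomials in all these entries. A strictly increasing map $\pi:\N\to\N$ acts on $\mathcal R$ by the substitution $Z_j\mapsto Z_{\pi(j)}$. An ideal is called \emph{stable} if it is mapped into itself by all these substitutions. We use the following result.

\begin{theorem*}[Cohen~\cite{C}; see also Hillar--Sullivant~{\cite[Theorem~3.1]{HS}}]
Every ascending chain of stable ideals of $\mathcal R$ is eventually constant.
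\end{theorem*}

The same holds for stable submodules of $\mathcal R^k$, with the substitutions acting on each coordinate. This follows by induction on $k$: a chain is constant once its projections to the last coordinate and its intersections with $\mathcal R^{k-1}$ are both constant.

For a finite set $U=\{u_1<\dots<u_s\}$ put $Z_U=Z_{u_s}\cdots Z_{u_1}$, and put $Z_\varnothing=\Id$.

\begin{lemma}\label{l:identity}
There are $m=m(d)\ge2$ and polynomials $c_U$ in the entries of $Z_1,\dots,Z_m$ such that
\begin{equation}\label{eq:identity}
Z_m\cdots Z_1=\sum_{U\subsetneq[m]}c_U\,Z_U.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal M_s$ be the submodule of $\Mat_d(\mathcal R)\cong\mathcal R^{d^2}$ generated by all $Z_U$ with $U\subset\N$ and $|U|\le s$. An increasing map $\pi$ sends $Z_U$ to $Z_{\pi(U)}$, so $\mathcal M_s$ is stable. Hence $\mathcal M_m=\mathcal M_{m-1}$ for some $m\ge2$. In particular, $Z_{[m]}$ is an $\mathcal R$-linear combination of finitely many $Z_U$ with $|U|<m$. Substitute $Z_j=\Id$ for all $j>m$. This turns $Z_U$ into $Z_{U\cap[m]}$ and gives~\eqref{eq:identity}.
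\end{proof}

This $m$ is the one in Theorem~\ref{t:freeze}. It is essential that the factors of each $Z_U$ appear in their original order and without repetition. Only such products correspond to configurations in $\Omega$.

\begin{lemma}\label{l:corner}
There is $K_1=K_1(d)$ with the following property. Let $P_u,Q_u\in\GL(d,\R)$ for $u\in[m]$, and put $\sigma=\sum_u(\ell(P_u)+\ell(Q_u))$. For $U\subset[m]$ let $G_U=S_m\cdots S_1$, where $S_u=Q_u$ if $u\in U$ and $S_u=P_u$ otherwise. Then for every seminorm $\widetilde N$,
\[
\widetilde N(Q_m\cdots Q_1)\le e^{K_1\sigma}\max_{U\subsetneq[m]}\widetilde N(G_U).
\]
\end{lemma}

\begin{proof}
Let $W_0=\Id$ and $W_u=P_u\cdots P_1$. Substitute $Z_u=W_u^{-1}Q_uW_{u-1}$ in~\eqref{eq:identity}. Since $W_u^{-1}P_uW_{u-1}=\Id$, we have $W_mZ_U=G_U$ for every $U$. Therefore
\[
Q_m\cdots Q_1=\sum_{U\subsetneq[m]}c_U\,G_U.
\]
The $c_U$ are fixed polynomials, $\|Z_u\|\le e^{2\sigma}$ and $\sigma\ge1$. So $\sum_U|c_U|\le e^{K_1\sigma}$ for a suitable $K_1(d)$.
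\end{proof}

\subsection{One step}

The next lemma finds an interval that can be frozen before its values are seen. Put $K_0=2K_1$.

\begin{lemma}\label{l:step}
Let $F\subset[n]$, and let an interval $I$ be divided into consecutive non-empty intervals $I_1,\dots,I_m$. There is a Borel function $u:\Omega\to[m]$, depending only on the coordinates outside $F$, such that for all $\omega$
\[
M_{F\setminus I_{u(\omega)}}(\omega)\ge e^{-K_0\ell(I)}M_F(\omega).
\]
\end{lemma}

\begin{proof}
For $u\in[m]$ consider the worst outcome of freezing $I_u$:
\[
g_u(\omega)=\min\{M_{F\setminus I_u}(\omega'):\ \omega'=\omega\text{ outside }F\}.
\]
This function is continuous and depends only on the coordinates outside $F$. It suffices to prove that
\begin{equation}\label{eq:minimax}
\max_ug_u(\omega)\ge e^{-K_0\ell(I)}M_F(\omega),
\end{equation}
since we can then let $u(\omega)$ be the least index at which the maximum is attained.

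Fix $\omega$. Let $\omega^{(u)}$ attain the minimum in $g_u(\omega)$, and let $\omega^*$ attain $M_F(\omega)$. All these configurations agree with $\omega$ outside $F$. Let $P_u$ be the product of the factors of $\omega^{(u)}$ over $I_u$, and let $Q_u$ be the product of the factors of $\omega^*$ over $I_u$. Let $T_-$ and $T_+$ be the products of the factors of $\omega^*$ before and after $I$.

Apply Lemma~\ref{l:corner} to the seminorm $\widetilde N(G)=N(T_+GT_-)$. Here $\sigma\le2\ell(I)$, so there is $U\subsetneq[m]$ with
\[
N(T_+G_UT_-)\ge e^{-K_0\ell(I)}M_F(\omega).
\]
Now $T_+G_UT_-=T(\omega^U)$, where $\omega^U$ equals $\omega^{(u)}$ on $I_u$ for each $u\notin U$, and equals $\omega^*$ elsewhere. Pick any $u\notin U$. The configurations $\omega^U$ and $\omega^{(u)}$ agree on $I_u$ and outside $F$, that is, outside $F\setminus I_u$. Hence
\[
N(T(\omega^U))\le M_{F\setminus I_u}(\omega^{(u)})=g_u(\omega).
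\]
This proves~\eqref{eq:minimax}.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{t:freeze}]
We describe a procedure that shrinks a set $F$ of \emph{free} indices, starting from $F=I$. Each \emph{step} is an application of Lemma~\ref{l:step} to the current $F$ and some interval $H$, divided into $m$ parts. It removes one of these parts from $F$, and it decreases $\log M_F(\omega)$ by at most $K_0\ell(H)$. We call $K_0\ell(H)$ the \emph{cost} of the step.

Every choice in the procedure depends, in a Borel way, only on coordinates that are not free at that moment. We let $J(\omega)$ be the final set of free indices. Changing $\omega$ inside $J(\omega)$ does not change any of the choices, so (b) holds. Properties (a) and (c) follow from the next claim with $H=I$.

\smallskip
\emph{Claim. Let $K=2m(m+1)K_0$, and let $H$ be an interval all of whose indices are currently free. There is a sequence of steps of total cost at most $K\ell(H)$ that removes only indices of $H$ and leaves fewer than $m$ of them free.}
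\smallskip

We use induction on $|H|$. If $|H|<m$, there is nothing to do. Otherwise we first choose a non-empty interval $H^0\subset H$ with $\ell(H^0)\ge\ell(H)/2m$, in one of two ways.
\begin{itemize}
\item If some $i\in H$ has $\ell_i>\ell(H)/2m$, let $H^0=\{i\}$ for the first such $i$, and leave $i$ free.
\item If there is no such $i$, cut off from the left end of $H$ successively $m-1$ intervals, each the shortest one of weight at least $\ell(H)/2m$. Each has weight less than $\ell(H)/m$, so the remaining interval has weight greater than $\ell(H)/m$. Make one step with this division of $H$, and let $H^0$ be the part that is removed.
\end{itemize}
In both cases at most one index of $H^0$ is still free, and the cost so far is at most $K_0\ell(H)$.

The set $H\setminus H^0$ consists of two intervals $H^-$ and $H^+$, possibly empty. They are shorter than $H$, all their indices are free, and
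\[
\ell(H^-)+\ell(H^+)\le\Bigl(1-\frac1{2m}\Bigr)\ell(H).
\]
Apply the induction hypothesis to $H^-$ and then to $H^+$. After this, at most $2m-1$ indices of $H$ are free.

As long as $H$ contains at least $m$ free indices, divide it into $m$ intervals each containing a free index, and make a step. Each such step removes at least one free index, so at most $m$ of them are needed. The total cost is at most
\[
(m+1)K_0\,\ell(H)+K\Bigl(1-\frac1{2m}\Bigr)\ell(H)=K\ell(H).
\]
This proves the claim and the theorem.
\end{proof}

\appendix
\section{}\label{a:ex}

The examples below explain the form of Theorems~\ref{t:LLN} and~\ref{t:var}. We write $D=\diag(e,e^{-1})$.

\begin{example}[The matrix structure is needed]
Let $n$ be odd, let $\omega_i$ be independent fair signs, and put $X=n\,\mathrm{sign}(\omega_1+\dots+\omega_n)$. Changing one variable can affect $X$ only when the sum equals $\pm1$, an event whose probability tends to zero. So the gain is zero with probability tending to one, while $X/n$ is a fair sign.
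\end{example}

\begin{example}[The maximum must be inside the probability]
Let each of the $n$ factors equal $D$ with probability $1-1/n$, and the rotation by $\pi/2$ with probability $1/n$. Then $\max_i\Prob(X^{(i)}\ne X)\le2/n$. However, with probability tending to $e^{-1}$ there is no rotation, and $X=n$. With probability tending to $e^{-1}/3$ there is exactly one rotation and it lies in the middle third, and then $X\le n/3+1$. So the law of large numbers fails.
\end{example}

\begin{example}[Losses do not matter]
Let $n=3k$ and $p=\lfloor\sqrt k\rfloor$. Let the first $k$ factors equal $D$ and the last $k$ equal $D^{-1}$. Let the middle ones be independent rotations by angles uniformly distributed in $\frac{2\pi}p\mathbb Z/2\pi\mathbb Z$. Their total angle $\theta$ is uniform in the same group, and $T_n$ has an entry $e^{2k}\sin\theta$. Thus $X=2k+O(\log k)$ unless $\sin\theta=0$. The latter event has probability at most $2/p$, and on it $X=0$. So the law of large numbers holds.

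Given the $A_i$, the $k$ total angles obtained by resampling one middle factor are independent and uniform. With probability tending to one, one of them is zero. Hence $\max_i(X-X^{(i)})/n\to2/3$ in probability. In this example the Efron--Stein sum $\sum_i\E(X-X^{(i)})^2$ has order $n^{5/2}$, which exceeds even the trivial bound on the variance.
\end{example}

\begin{example}[Sharpness of the variance bound]
Let $d=1$, and let $h$ divide $n$. Let $n/h$ of the factors equal $e^{\pm h}$ with equal probabilities, and let the others equal $1$. Then $\Lambda=4n$, $\Gamma\le2h$ and $\Var X=nh$. So the bound $\Var X\le C\|\Lambda\|_2\|\Gamma\|_2$ is attained, up to the constant, at every scale $1\le h\le n$.
\end{example}

\end{document}
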